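\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill $\Box$\medskip}

\title{The structure of Toeplitz $C^*$-algebras on pseudoconvex Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realise the Toeplitz $C^*$-algebra of an arbitrary bounded pseudoconvex Reinhardt domain in $\C^n$ as a groupoid $C^*$-algebra, and we determine its primitive ideals and its simple subquotients. It is of type I if and only if all limits of caps of the logarithmic image have rational direction. In $\C^2$, Salinas, Sheu and Upmeier found that type I is equivalent to closedness of the leaves of the boundary. We prove that closed leaves imply type I exactly when $n\le 3$, and that type I implies closed leaves exactly when $n\le 2$.
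\end{abstract}

\noindent{\bf AMS Classification No.:} Primary 47B35; Secondary 22A22, 32A07, 46L55.\\
{\bf Keywords.} Toeplitz $C^*$-algebras, Reinhardt domains, Groupoids, Log-concave measures.

\section{Introduction}

A guiding idea in the study of Toeplitz operators of several complex variables is that the $C^*$-algebra they generate reflects the complex geometry of the boundary. Let $\Omega\subset\C^n$ be a bounded domain and let $P$ be the orthogonal projection of $L^2(\Omega)$ onto the Bergman space $A^2(\Omega)$. The Toeplitz algebra $\T(\Omega)$ is generated by the operators
$$T_fh=P(fh),\qquad f\in C(\overline\Omega),\quad h\in A^2(\Omega).$$
For the disc, and for any strongly pseudoconvex domain, it is an extension of $C(\partial\Omega)$ by the compact operators. H.~Upmeier showed that the Toeplitz algebras of bounded symmetric domains are of type I, with irreducible representations attached to the boundary components (see \cite{Up}). R.~Curto and P.~Muhly \cite{CM} applied groupoids to Reinhardt domains. N.~Salinas, A.~Sheu and H.~Upmeier \cite{SSU} then determined $\T(\Omega)$ for all bounded pseudoconvex complete Reinhardt domains in $\C^2$, and discovered that it need not be of type I. Each segment in the boundary of the logarithmic image gives a foliation of a piece of $\partial\Omega$, and the $C^*$-algebra of this foliation occurs in a composition series. Thus $\T(\Omega)$ is of type I precisely when all these segments have rational slope, that is, when all leaves are closed. Sheu \cite{Sheu} pursued the two-dimensional theory. In higher dimension, Salinas \cite{Sal} obtained a decomposition series indexed by parts of the boundary, under the hypothesis that the underlying measure is ``well behaved''. To our knowledge, the problem of describing $\T(\Omega)$ for a general pseudoconvex Reinhardt domain, and of deciding when it is of type I, has remained open for every $n\ge3$.

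Here we solve this problem in all dimensions, assuming neither completeness nor boundary regularity. A cap of the logarithmic image is the set where a given monomial is within a fixed factor of its maximum. Our main result, Theorem \ref{main}, says that the simple subquotients of $\T(\Omega)$ are, up to Morita equivalence, the $C^*$-algebras of the linear foliations defined by the \emph{limits of caps}. In particular, $\T(\Omega)$ is of type I if and only if all these limits have rational direction. In the plane one recovers the criterion of \cite{SSU}. In higher dimension that criterion fails in both directions. There is a smooth domain in $\C^4$ with closed leaves whose Toeplitz algebra has every irrational rotation algebra as a subquotient, up to Morita equivalence. There is also a smooth domain in $\C^3$ with non-closed leaves whose Toeplitz algebra is of type I. Both dimensions are the smallest possible.

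Our method has its origin in the groupoid theory of Wiener-Hopf operators \cite{MR,Nica,RS}. There one compactifies a semigroup by taking the closure of an orbit in a compact space, for instance a space of closed sets, and one compares the resulting groupoid with a transformation groupoid by a Morita equivalence \cite[Sections 5 and 6]{RS}. We compactify the set of exponents of the Bergman space inside a space of log-concave measures. Closures of such exponential families are studied in statistics \cite{CsM}, and the relevance of limits of faces which are not faces was noticed by C.~Walsh \cite{Wal} for horofunction boundaries. Our example in $\C^3$ displays a phenomenon first found by Q.~Wang, Y.~Yuan and X.~Zhang \cite{WYZ}, who constructed a smooth pseudoconvex complete Reinhardt domain in $\C^3$ with a disc in its boundary and with compact $\bar\partial$-Neumann operator. We need discs of irrational slope, and we give a direct construction.

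The sections are arranged in the following way.

Section 2 fixes the notation and introduces leaves and caps.

In Section 3, we construct an \'etale groupoid whose $C^*$-algebra is $\T(\Omega)$.

Section 4 determines the set of primitive ideals and gives a composition series of length at most $n+1$.

In Section 5, we identify the directions of the limit measures with those of the limit caps and prove the main theorem.

Section 6 compares limit caps with the leaves of the boundary.

Section 7 contains the two examples.

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $[n]$ for $\{1,\dots,n\}$. Ideals are closed and two-sided.

\section{The Toeplitz $C^*$-algebra of a Reinhardt domain}

From now on $\Omega\subset\C^n$ is a bounded pseudoconvex Reinhardt domain. We refer to \cite{JP} for the basic properties of these domains. Put
$$\Log z=(\log|z_1|^2,\dots,\log|z_n|^2)\in[-\infty,\infty)^n,$$
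and let $K=\Log(\overline\Omega)$ and $C=\Log(\Omega)\cap\R^n$. The logarithmic image $C$ is open and convex, and every coordinate is bounded above on it. It is dense in the compact space $K$. Its closure in $\R^n$ is denoted by $\overline C$.

For $I\subset[n]$, let $p_I$ be the projection onto the coordinates in $I$. The points of $K$ whose finite coordinates are exactly those in $I$ form a \emph{stratum}, which $p_I$ identifies with a closed convex set $K_I\subset\R^I$, possibly empty. We have $K_{[n]}=\overline C$, and $K_I$ lies in the closure of $p_I(C)$.

The \emph{direction} $V(A)$ of a non-empty set $A\subset\R^I$ is the linear span of $A-A$. A subspace is \emph{rational} if it is spanned by integer vectors. Let $F$ be a face of $K_I$, with relative interior $\operatorname{ri}F$, and let $\theta\in\R^I$. The image of
$$\{w\in\C^I:\ 2\operatorname{Re}w\in\operatorname{ri}F,\ \operatorname{Im}w\in\theta+V(F)\}$$
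under the exponential map, with the remaining coordinates set equal to $0$, is an immersed complex manifold. These \emph{leaves} partition $\overline\Omega$. The leaves over $F$ are closed in $\Log^{-1}(\operatorname{ri}F)$ if and only if $V(F)$ is rational.

\begin{dfn}\rm
We say that $\Omega$ \emph{has closed leaves} if every face of every $K_I$ has rational direction.
\end{dfn}

For $\xi\in\R^n$, let $L(\xi)=\int_Ce^{\ip{\xi}{x}}dx$. Put $\Theta=\{\xi:L(\xi)<\infty\}$ and $S=\Theta\cap\Z^n$. Note that $\Theta$ contains $(0,\infty)^n$ and that $\Theta+[0,\infty)^n\subset\Theta$. For $\xi\in\Theta$, define the probability measure
$$d\mu_\xi=L(\xi)^{-1}e^{\ip{\xi}{x}}1_C(x)\,dx.$$
The square integrable Laurent monomials form an orthogonal basis of $A^2(\Omega)$, and $\|z_1^{\xi_1-1}\cdots z_n^{\xi_n-1}\|^2=\pi^nL(\xi)$. Normalising them gives an orthonormal basis $(m_\xi)_{\xi\in S}$. The operators $M_j=T_{z_j}$ act by
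\begin{equation}\label{shift}
M_jm_\xi=\big(L(\xi+e_j)/L(\xi)\big)^{1/2}m_{\xi+e_j}.
\end{equation}
Since $T_{\bar z^\gamma z^\delta}=(M^\gamma)^*M^\delta$ in multi-index notation, $\T(\Omega)$ is generated by $1,M_1,\dots,M_n$.

Call $\xi$ \emph{proper} on a closed convex set $F\subset\R^n$ if all the sets $\{x\in F:\ip{\xi}{x}\ge c\}$ are compact. Equivalently, $\ip{\xi}{v}<0$ for every non-zero recession direction $v$ of $F$. In this case the \emph{cap}
$$A_\xi(F)=\{x\in F:\ \ip{\xi}{x}\ge\max\nolimits_F\ip{\xi}{\cdot}-1\}$$
is compact and convex, with direction $V(F)$. We write $A_\xi=A_\xi(\overline C)$, and $u_\xi$ for normalised Lebesgue measure on $A_\xi$.

\begin{lmma}\label{compare}
The set $\Theta$ consists of the vectors which are proper on $\overline C$. There is a constant $\kappa$, depending only on $n$, such that $u_\xi\le\kappa\mu_\xi$ for all $\xi\in\Theta$.
\end{lmma}
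\pf If $\xi$ is not proper, some superlevel set is unbounded and has interior points. Being convex, it has infinite volume, so $L(\xi)=\infty$. Suppose that $\xi$ is proper and attains its maximum $h$ at $a\in\overline C$. For $m\ge1$, convexity gives
$$\{x\in\overline C:\ip{\xi}{x}\ge h-m\}\subset a+m(A_\xi-a).$$
Hence $L(\xi)\le\operatorname{vol}(A_\xi)\sum_{m\ge1}m^ne^{h-m+1}$. Since $e^{\ip{\xi}{x}}\ge e^{h-1}$ on $A_\xi$, we can take $\kappa=\sum_{m\ge1}m^ne^{2-m}$. \eop

\section{Log-concave measures and groupoids}

A probability measure $\nu$ on $\R^m$ is \emph{log-concave} if
$$\nu(\lambda A+(1-\lambda)B)\ge\nu(A)^\lambda\nu(B)^{1-\lambda}$$
for all compact sets $A,B$ and $0<\lambda<1$. We use the following facts from \cite{Bor1,Bor2}. A probability measure is log-concave if and only if it has a log-concave density with respect to Lebesgue measure on the affine hull of its support; point masses are included. This class is stable under affine maps and weak limits. Each of its members integrates $e^{\epsilon|x|}$ for some $\epsilon>0$. On the line, the definition shows that distribution functions and tail functions are log-concave.

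Let $\M$ be the set of probability measures $\mu$ on $K$ which are carried by a single stratum $K_{I(\mu)}$ and are log-concave on $\R^{I(\mu)}$. We give $\M$ the weak topology defined by $C(K)$. The support of $\mu$ is always taken in $\R^{I(\mu)}$. Put
$$V_\mu=V(\supp\mu),\qquad d(\mu)=\dim V_\mu.$$
The measures $\mu_\xi$ and $u_\xi$ belong to $\M$.

\begin{lmma}\label{compact}
The space $\M$ is compact and metrisable. If $\mu_k\to\mu$ in $\M$, then $I(\mu)\subset I(\mu_k)$ for large $k$, and $(p_{I(\mu)})_*\mu_k\to\mu$ weakly on $\R^{I(\mu)}$. The function $d$ is lower semicontinuous.
\end{lmma}
\pf Let $\mu_k\in\M$ converge to a probability measure $\mu$ on $K$. We may assume that $I(\mu_k)=J$ for all $k$. For $j\in J$, the function $s\mapsto\mu(x_j\le s)$ is right continuous, and off a countable set it is the limit of the log-concave functions $\mu_k(x_j\le s)$. So it is log-concave. If $\mu(x_j=-\infty)>0$, its logarithm is concave and bounded on $\R$, hence constant, and then $\mu(x_j=-\infty)=1$. Therefore $\mu$ is carried by one stratum $K_I$, with $I\subset J$. The measures $(p_I)_*\mu_k$ converge on $[-\infty,\infty)^I$ to a measure carried by $\R^I$, so they converge on $\R^I$. Thus $\mu$ is log-concave. Finally, $\supp\mu$ contains $d(\mu)+1$ affinely independent points, and for large $k$ the set $p_I(\supp\mu_k)$ contains points close to them. Hence $d(\mu_k)\ge d(\mu)$. \eop

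If $\eta\in\R^{I(\mu)}$ and $L_\mu(\eta):=\int e^{\ip{\eta}{x}}d\mu$ is finite, define
$$\eta\cdot\mu=L_\mu(\eta)^{-1}e^{\ip{\eta}{x}}\mu.$$
This measure lies in $\M$ and has the same support as $\mu$. For $\beta\in\Z^n$, let $D_\beta$ be the set of $\mu\in\M$ such that $\beta_j=0$ for all $j\notin I(\mu)$ and $L_\mu(\beta)<\infty$. The next lemma is a variant, allowing degenerate limits, of the convergence of Laplace transforms in \cite{SHD}.

\begin{lmma}\label{action}
The set $D_\beta$ is open, and $\mu\mapsto L_\mu(\beta)$ is continuous on it. The maps $\mu\mapsto\beta\cdot\mu$ are homeomorphisms from $D_\beta$ onto $D_{-\beta}$ and form a partial action of $\Z^n$ on $\M$.
\end{lmma}
\pf Let $\mu_k\to\mu\in D_\beta$. The function $Y=\ip{\beta}{x}$ is continuous on the open subset of $K$ where $x_j>-\infty$ whenever $\beta_j\ne0$. This subset carries $\mu$, and it carries $\mu_k$ for large $k$. The log-concave tails $H_k(s)=\mu_k(Y>s)$ therefore converge to $H(s)=\mu(Y>s)$ at the continuity points of $H$. Since $\int e^Yd\mu<\infty$, we have $e^sH(s)\to0$ as $s\to\infty$. So there are continuity points $s_1<s_2$ and a number $\lambda>1$ with
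$$H(s_2)<e^{-\lambda(s_2-s_1)}H(s_1).$$
The same inequality holds for $H_k$ when $k$ is large. By log-concavity, $H_k(s)\le e^{-\lambda(s-s_2)}$ for $s\ge s_2$. Thus $\mu_k\in D_\beta$, and $e^Y$ is uniformly integrable with respect to these measures. Consequently $\int fe^Yd\mu_k\to\int fe^Yd\mu$ for all $f\in C(K)$, which proves the continuity assertions. If $\mu\in D_\beta$, then $\beta\cdot\mu\in D_\gamma$ if and only if $\mu\in D_{\beta+\gamma}$, and in that case $\gamma\cdot(\beta\cdot\mu)=(\beta+\gamma)\cdot\mu$. The remaining assertions follow. \eop

For $\xi\in S$, we have $\mu_\xi\in D_\beta$ if and only if $\xi+\beta\in S$, and then $\beta\cdot\mu_\xi=\mu_{\xi+\beta}$. So $\{\mu_\xi:\xi\in S\}$ is an orbit with trivial isotropy. Let $X$ be its closure in $\M$. By Lemma \ref{action}, $X$ is invariant. The groupoid of the partial action on $X$ is
$$\G=\{(\mu,\beta)\in X\times\Z^n:\ \mu\in D_\beta\},$$
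where $(\mu,\beta)$ has source $\mu$ and range $\beta\cdot\mu$. It is Hausdorff, second countable and \'etale, and $C^*(\G)$ is the partial crossed product $C(X)\rtimes\Z^n$ \cite{Ab}. Since $\Z^n$ is amenable, $C^*(\G)$ is nuclear and the conditional expectation $E:C^*(\G)\to C(X)$ is faithful. Moreover, an open invariant set $U\subset X$ gives an ideal $C^*(\G|_U)$ with quotient $C^*(\G|_{X\setminus U})$. See \cite{Exel} for these facts.

\begin{thm}\label{model}
The formula $\pi(f)m_\xi=\sum_{\beta:\,\xi+\beta\in S}f(\mu_\xi,\beta)\,m_{\xi+\beta}$, for $f\in C_c(\G)$, defines an isomorphism $\pi$ of $C^*(\G)$ onto $\T(\Omega)$.
\end{thm}
\pf The formula defines the regular representation attached to the orbit of the $\mu_\xi$. It is faithful, because $E(a^*a)(\mu_\xi)=\|\pi(a)m_\xi\|^2$ and this orbit is dense.

For $f\in C_0(X\cap D_\beta)$, let $f^{(\beta)}\in C^*(\G)$ be the corresponding function supported on $(X\cap D_\beta)\times\{\beta\}$. The function $w_j(\mu)=(\int e^{x_j}d\mu)^{1/2}$ is continuous on $X$ and vanishes exactly off $D_{e_j}$. By (\ref{shift}), $M_j=\pi(w_j^{(e_j)})$. Thus $\T(\Omega)$ lies in the range of $\pi$.

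Conversely, for $\gamma\in\Z^n$ with non-negative entries, $(M^\gamma)^*M^\gamma$ is the image of the continuous function $\mu\mapsto\int\prod_j(e^{x_j})^{\gamma_j}d\mu$ on $X$. These moments separate the probability measures on $K$. Hence $\pi(C(X))\subset\T(\Omega)$. Now write $\beta\in\Z^n$ as $\delta-\gamma$, where $\delta$ and $\gamma$ are its positive and negative parts. By (\ref{shift}), for $\xi\in S$ with $\xi+\beta\in S$,
$$(M^\gamma)^*M^\delta m_\xi=c(\mu_\xi)\,m_{\xi+\beta},\qquad c(\mu)=L_\mu(\delta)L_\mu(\beta)^{-1/2}.$$
The function $c$ is continuous and strictly positive on $D_\beta$. So for $f\in C_c(X\cap D_\beta)$ we get $\pi(f^{(\beta)})=(M^\gamma)^*M^\delta\pi(f/c)\in\T(\Omega)$. These elements span $\pi(C_c(\G))$. \eop

We identify $\T(\Omega)$ with $C^*(\G)$ from now on.

\section{Morita equivalence and primitive ideals}

We begin with the algebras which will occur as subquotients. Let $V$ be a subspace of $\R^I$ and let $P_V$ be the orthogonal projection onto it. Put
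$$\Lambda=\Z^I\cap V^\perp,\qquad\Gamma=P_V(\Z^I),\qquad H=\overline\Gamma\subset V,$$
and let $\mathfrak A(V)=C_0(H)\rtimes\Gamma$, where the discrete group $\Gamma$ acts by translation. The dual of $\Gamma\cong\Z^I/\Lambda$ is the torus $T_V=\overline{\exp(iV)}$, and the dual of $H$ is $V/(V\cap2\pi\Z^I)$. So the Fourier transform identifies $\mathfrak A(V)$ with the $C^*$-algebra of the linear foliation of $T_V$ by the cosets of $\exp(iV)$.

We use two standard results. A free and minimal action of a discrete abelian group has a simple crossed product \cite{Wil}. Reducing an \'etale groupoid to an open set which meets every orbit does not change the Morita equivalence class of its $C^*$-algebra \cite{MRW}.

\begin{lmma}\label{foliation}
The algebra $\mathfrak A(V)$ is simple. If $V$ is rational, it is the algebra of compact operators on a Hilbert space. Otherwise it is Morita equivalent to a simple noncommutative torus and is not of type I.
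\end{lmma}
\pf The action of $\Gamma$ on $H$ is free and minimal. The group $\Gamma$ spans $V$, and its rank $|I|-\operatorname{rank}\Lambda$ equals $\dim V$ exactly when $V$ is rational. In that case $H=\Gamma$ and $\mathfrak A(V)=\mathcal K(\ell^2(\Gamma))$. Otherwise $\Gamma$ is not discrete in $V$, and the identity component $H_0\cong\R^p$ of $H$ is non-trivial and open in $H$. The group $\Gamma_0=\Gamma\cap H_0$ is dense in $H_0$, so it has rank $m>p$. Reduction to $H_0$ gives $C_0(H_0)\rtimes\Gamma_0$. Choose a basis of $\Gamma_0$ whose first $p$ members span $H_0$, and divide by the lattice they generate. We obtain a Morita equivalence with a crossed product $C(\mathbb T^p)\rtimes\Z^{m-p}$ by rotations. This noncommutative torus is simple, unital and infinite dimensional, so it is not of type I. \eop

For $\mu\in X$, let $\Lambda_\mu,\Gamma_\mu,H_\mu$ be the groups attached to $V_\mu\subset\R^{I(\mu)}$, and let
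$$\Theta_\mu=\{\eta\in V_\mu:L_\mu(\eta)<\infty\}.$$
This set is convex and contains $0$. It is open in $V_\mu$, because each $\eta\cdot\mu$ has an exponential moment. The map $\eta\mapsto\eta\cdot\mu$ is continuous and injective on $\Theta_\mu$. Since $\beta\cdot\mu=(P_{V_\mu}\beta)\cdot\mu$, the orbit of $\mu$ is $(\Gamma_\mu\cap\Theta_\mu)\cdot\mu$ and its isotropy group is $\Lambda_\mu$. Let $Y_\mu$ be the closure of this orbit, and put
$$Q_\mu=\{\nu\in Y_\mu:\ d(\nu)\ge d(\mu)\}.$$
This is an open invariant subset of $Y_\mu$.

\begin{lmma}\label{orbit}
The map $\eta\mapsto\eta\cdot\mu$ is a homeomorphism of $H_\mu\cap\Theta_\mu$ onto $Q_\mu$.
\end{lmma}
\pf The image lies in $Q_\mu$, since $\Gamma_\mu\cap\Theta_\mu$ is dense in $H_\mu\cap\Theta_\mu$. So it suffices to prove the following claim. If $\eta_k\in\Theta_\mu$ and $\eta_k\cdot\mu\to\nu$ with $d(\nu)\ge d(\mu)$, then $\eta_k$ converges to some $\eta\in\Theta_\mu$ and $\nu=\eta\cdot\mu$.

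Let $W$ be the affine hull of $\supp\mu$ and let $J=I(\nu)\subset I(\mu)$. By Lemma \ref{compact}, $\supp\nu\subset p_J(W)$. As $d(\nu)\ge\dim W$, the map $p_J$ is injective on $W$. Hence the measures $\eta_k\cdot\mu$ converge weakly on $W$. It follows that $J=I(\mu)$, that $\supp\nu\subset\supp\mu$, and that $\supp\nu$ has affine hull $W$.

Suppose that $|\eta_k|\to\infty$ and $\eta_k/|\eta_k|\to v\in V_\mu$ along a subsequence. Choose open balls $B',B''$ centred at points of $\supp\nu$ such that $\sup_{B'}\ip{v}{\cdot}<\inf_{B''}\ip{v}{\cdot}$. For some $c>0$ and all large $k$,
$$(\eta_k\cdot\mu)(B')\le\frac{(\eta_k\cdot\mu)(B')}{(\eta_k\cdot\mu)(B'')}\le\frac{e^{-c|\eta_k|}}{\mu(B'')}.$$
This contradicts $\nu(B')>0$. So $(\eta_k)$ is bounded. If $\eta$ is a limit point, testing against $C_c(W)$ shows that $\nu$ is a positive multiple of $e^{\ip{\eta}{x}}\mu$. Thus $\eta\in\Theta_\mu$ and $\nu=\eta\cdot\mu$. By injectivity there is only one limit point, and the claim follows. \eop

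Let $\chi$ be a character of $\Lambda_\mu$, and extend it to $\Z^n$. On the $\ell^2$-space of the orbit of $\mu$, define
$$\pi_{\mu,\chi}(f)\delta_\nu=\sum_{\beta:\,\nu\in D_\beta}\chi(\beta)f(\nu,\beta)\,\delta_{\beta\cdot\nu}.$$
Since $C(X)$ separates the points of the orbit, the commutant consists of diagonal operators, and by transitivity these are scalar. So $\pi_{\mu,\chi}$ is irreducible. It sends $M_j$ to the weighted shift with weights $\chi(e_j)w_j(\nu)$. Finally, let $J_k$ be the ideal of $\T(\Omega)$ given by the open invariant set $\{\mu\in X:d(\mu)\ge k\}$.

\begin{thm}\label{prim}
\begin{enumerate}
\item[(1)] The primitive ideals of $\T(\Omega)$ are the kernels of the $\pi_{\mu,\chi}$. Two of these kernels coincide if and only if the sets $Q_\mu$ and the characters $\chi$ of $\Lambda_\mu$ coincide.
\item[(2)] The algebra $\pi_{\mu,\chi}(\T(\Omega))$ has a smallest non-zero ideal $B_\mu$, which is simple and Morita equivalent to $\mathfrak A(V_\mu)$. Every simple subquotient of $\T(\Omega)$ is isomorphic to some $B_\mu$.
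\item[(3)] We have
$$\mathcal K(A^2(\Omega))=J_n\subset J_{n-1}\subset\dots\subset J_0=\T(\Omega).$$
For $k<n$, the primitive quotients of $J_k/J_{k+1}$ are the $B_\mu$ with $d(\mu)=k$.
\end{enumerate}
\end{thm}
\pf Fix $\mu\in X$ and a splitting $\Z^{I(\mu)}\cong\Lambda_\mu\times\Gamma_\mu$. By Lemma \ref{orbit}, $\G|_{Q_\mu}$ is the product of the group $\Lambda_\mu$ with the reduction of the transformation groupoid $H_\mu\rtimes\Gamma_\mu$ to $H_\mu\cap\Theta_\mu$. This open set meets every orbit. Hence
$$C^*(\G|_{Q_\mu})\cong C(\widehat{\Lambda_\mu})\otimes B_\mu,$$
where $B_\mu$ is Morita equivalent to $\mathfrak A(V_\mu)$ and so is simple. The primitive ideals of this algebra correspond to the characters of $\Lambda_\mu$. The representation $\pi_{\mu,\chi}$ factors through $C^*(\G|_{Y_\mu})$ and is faithful on $C(Y_\mu)$. On the ideal $C^*(\G|_{Q_\mu})$, its kernel is the primitive ideal corresponding to $\chi$.

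Let $\mathfrak p$ be a primitive ideal of $\T(\Omega)$, and write $\mathfrak p\cap C(X)=C_0(X\setminus Y)$. The closed set $Y$ is invariant, and $\mathfrak p$ descends to a primitive ideal of $C^*(\G|_Y)$ which meets $C(Y)$ trivially. Since primitive ideals are prime, any two non-empty open invariant subsets of $Y$ intersect. By Baire's theorem, $Y=Y_\mu$ for some $\mu$. The ideal $C^*(\G|_{Q_\mu})$ is not contained in the image of $\mathfrak p$. So this image is determined by its intersection with $C^*(\G|_{Q_\mu})$, which is primitive. Thus $\mathfrak p=\ker\pi_{\mu,\chi}$ for a unique $\chi$. Also $Q_\mu$ is the set where $d$ is maximal on $Y$, and its closure is $Y$. This proves (1).

The image of $C^*(\G|_{Q_\mu})$ under $\pi_{\mu,\chi}$ is a simple ideal isomorphic to $B_\mu$. In a prime algebra, a simple ideal is contained in every non-zero ideal. If $J'/J$ is a simple subquotient, choose a primitive ideal $\mathfrak p$ which contains $J$ but not $J'$. Then $J'\cap\mathfrak p=J$, so $J'/J$ is a simple ideal of $\T(\Omega)/\mathfrak p$. This proves (2).

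Lemma \ref{orbit}, applied to some $\mu_\xi$, shows that $\{\mu\in X:d(\mu)=n\}$ is the discrete set $\{\mu_\xi:\xi\in S\}$. So $J_n=\mathcal K(A^2(\Omega))$. The representation $\pi_{\mu,\chi}$ vanishes on $J_{k+1}$ but not on $J_k$ exactly when $d(\mu)=k$, and then it maps $J_k$ onto $B_\mu$. \eop

\section{Caps and the type I property}

By Theorem \ref{prim}, what remains is to read the spaces $V_\mu$ off the domain.

\begin{dfn}\rm
Let $I\subset[n]$ and let $A\subset\R^I$ be non-empty, compact and convex. A sequence of caps $A_{\xi_k}$ \emph{converges to} $(I,A)$ if $p_I(A_{\xi_k})\to A$ in the Hausdorff metric and $\min_{A_{\xi_k}}x_j\to-\infty$ for every $j\notin I$. We call $(I,A)$ a \emph{limit cap} of $\Omega$ if this holds for some sequence $\xi_k\in S$. Its direction is $V(A)$.
\end{dfn}

The coordinates are bounded above on $C$. So, by Blaschke's selection theorem, every sequence of caps has a convergent subsequence.

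\begin{lmma}\label{capmeasure}
Let $\xi_k\in\Theta$. If $A_{\xi_k}$ converges to $(I,A)$ and $\mu_{\xi_k}\to\mu$ in $\M$, then $I(\mu)=I$, $A\subset K_I$ and $V_\mu=V(A)$.
\end{lmma}
\pf Write $A_k=A_{\xi_k}$ and $u_k=u_{\xi_k}$. We may assume that $u_k\to u\in\M$. For $y\in A_k$ and $0<\lambda<1$, the set $y+\lambda(A_k-y)$ lies in $A_k$ and has $u_k$-measure $\lambda^n$.

Let $j\notin I$. Take $\lambda=1/2$ and let $y$ minimise $x_j$ on $A_k$. For each $R$ we get $u_k(x_j\le-R)\ge2^{-n}$ for large $k$. So $j\notin I(u)$. The coordinates in $I$ are uniformly bounded on the $A_k$, hence $I(u)=I$. Clearly $\supp u\subset A$. Taking $\lambda$ small and $p_I(y)$ close to a given point of $A$, we see that $\supp u=A$.

Lemma \ref{compare} gives $u\le\kappa\mu$. Hence $I(\mu)=I$, $A\subset\supp\mu$ and $\mu(A)>0$. Since $\mu$ is absolutely continuous on the affine hull of its support, $A$ has the same affine hull. \eop

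\begin{thm}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex Reinhardt domain.
\begin{enumerate}
\item[(1)] Up to Morita equivalence, the simple subquotients of $\T(\Omega)$ are exactly the foliation algebras $\mathfrak A(V(A))$, where $(I,A)$ runs over the limit caps of $\Omega$.
\item[(2)] The algebra $\T(\Omega)$ is of type I if and only if every limit cap has rational direction. In that case the quotients $J_k/J_{k+1}$ are liminal.
\end{enumerate}
\end{thm}
\pf Every sequence in $S$ has a subsequence along which both the caps and the measures converge. By Lemma \ref{capmeasure}, the spaces $V_\mu$, $\mu\in X$, are therefore exactly the directions of the limit caps. So (1) follows from Theorem \ref{prim}. If one of these directions is irrational, Lemma \ref{foliation} gives a subquotient which is not of type I. If all are rational, each $B_\mu$ is an algebra of compact operators. Then the range of every irreducible representation contains the compact operators, so $\T(\Omega)$ is of type I. Liminality follows from Theorem \ref{prim}(3). \eop

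For caps which stay bounded, the exponents need not be integers.

\begin{lmma}\label{real}
If $\xi_k\in\Theta$ and $A_{\xi_k}\to A$ in the Hausdorff metric of $\R^n$, then $V(A)$ is the direction of a limit cap.
\end{lmma}
\pf Choose $b_k\in[0,1]^n$ with $\xi_k+b_k\in\Z^n$. Then $\xi_k+b_k\in S$. We may assume that $b_k\to b$ and $\mu_{\xi_k}\to\mu$. By Lemma \ref{capmeasure}, $\mu$ is carried by $\R^n$ and $V_\mu=V(A)$. The functions $e^{\ip{b_k}{x}}$ are uniformly bounded on $\overline C$ and converge locally uniformly. Hence $\mu_{\xi_k+b_k}\to b\cdot\mu$. So $b\cdot\mu\in X$, and the support of this measure has direction $V(A)$. \eop

\section{Comparison with the leaves}

We first show that the faces of $\overline C$ are always detected.

\begin{ppsn}\label{faces}
The direction of every face of $\overline C$ is the direction of a limit cap.
\end{ppsn}
\pf By Lemma \ref{real}, it suffices to prove the following. If $F$ is a face and $\xi$ is proper on $F$, then $A_\xi(F)$ lies in the Hausdorff closure of $\{A_\eta:\eta\in\Theta\}$. This is clear for $F=\overline C$. Every face is reached from $\overline C$ by a finite chain of faces, each exposed in the preceding one. So suppose that the assertion holds for a face $F'$, and that $F=\{x\in F':\psi(x)=0\}$, where $\psi(x)=c-\ip{v}{x}$ is non-negative on $F'$.

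Let $\xi$ be proper on $F$. On the recession cone of $F'$ we have $\ip{v}{\cdot}\le0$, with equality only on the recession cone of $F$. By compactness of the unit sphere, $\xi+Nv$ is proper on $F'$ for all large $N$. As $N\to\infty$, the functions $\ip{\xi}{x}-N\psi(x)$ on $F'$ decrease to $\ip{\xi}{x}$ on $F$ and to $-\infty$ off $F$. Their superlevel sets are compact, so their maxima decrease to $h=\max_F\ip{\xi}{\cdot}$. It follows that the caps $A_{\xi+Nv}(F')$ stay bounded and that their limit points lie in $A_\xi(F)$. Each $x\in F$ with $\ip{\xi}{x}>h-1$ eventually belongs to them, and such points are dense in $A_\xi(F)$. Thus $A_{\xi+Nv}(F')\to A_\xi(F)$. \eop

For a partial converse we need two observations.

\begin{lmma}\label{position}
Let $(I,A)$ be a limit cap.
\begin{enumerate}
\item[(1)] Suppose that $I=[n]$, and let $F$ be the smallest face of $\overline C$ containing $A$. If $\dim F\ge n-1$, then $V(A)=V(F)$.
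\item[(2)] Suppose that $I\ne[n]$. If $\Omega$ is complete, or if $|I|=n-1$, then $A$ does not meet the interior of $K_I$.
\end{enumerate}
\end{lmma}
\pf Let $A_k=A_{\xi_k}$ converge to $(I,A)$, with $\xi_k\in S$, and let $h_k$ be the maximum of $\ip{\xi_k}{\cdot}$ on $\overline C$.

(1) The set $A$ meets $\operatorname{ri}F$. Take points of $A_k$ converging to a point of $A\cap\operatorname{ri}F$, and form their midpoints with maximisers of $\ip{\xi_k}{\cdot}$. Along a subsequence, we obtain $c_k\to c\in\operatorname{ri}F$ with $\ip{\xi_k}{c_k}\ge h_k-1/2$. Near $c$, the set $\overline C$ coincides with $\R^n$ or with a half-space whose boundary has direction $V(F)$. So there is $r>0$ such that $c_k\pm v\in\overline C$ for all $v\in V(F)$ with $|v|\le r$ and all large $k$. This forces $|\ip{\xi_k}{v}|\le1/2$, and hence $c_k+v\in A_k$. Therefore $V(F)\subset V(A)$.

(2) For each $j\notin I$, the vector $-e_j$ is a recession direction of $\overline C$. This is clear if $\Omega$ is complete. If $|I|=n-1$, it holds because $A_k$ contains points with $x_j\to-\infty$ and the other coordinates bounded. Since $\xi_k$ is proper and integral, $\xi_{k,j}\ge1$ for $j\notin I$.

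Suppose that $A$ meets the interior of $K_I$. Take points of $A_k$ whose projections converge to such an interior point, and average them with minimisers of the $x_j$, $j\notin I$. Along a subsequence, we obtain $x_k\in A_k$ such that $x_{k,j}\to-\infty$ for $j\notin I$ and $p_I(x_k)$ converges to an interior point of $K_I$. The interior of $K_I$ lies in the open convex set $p_I(C)$. So there is a fixed $c\in\R^{[n]\setminus I}$ with $x_k'=(p_I(x_k),c)\in C$ for large $k$. Then
$$1\ge\ip{\xi_k}{x_k'-x_k}=\sum_{j\notin I}\xi_{k,j}(c_j-x_{k,j})\to\infty,$$
which is absurd. \eop

\begin{thm}\label{low}
\begin{enumerate}
\item[(1)] If $\T(\Omega)$ is of type I, then every face of $\overline C$ has rational direction. If moreover $n\le2$, then $\Omega$ has closed leaves.
\item[(2)] If $n\le3$ and $\Omega$ has closed leaves, then $\T(\Omega)$ is of type I.
\end{enumerate}
\end{thm}
\pf Proposition \ref{faces} and Theorem \ref{main} give (1), since all subspaces of $\R^I$ are rational when $|I|\le1$. For (2), let $(I,A)$ be a limit cap with $V(A)\ne0$ and $|I|\ge2$. If $I=[n]$, the smallest face $F$ containing $A$ has dimension $1$ or dimension at least $n-1$. In both cases $V(A)=V(F)$. Otherwise $n=3$ and $|I|=2$. By Lemma \ref{position}(2), $A$ is then a segment in the boundary of the planar convex set $K_I$, so it has the direction of a face. Hence every limit cap has rational direction. \eop

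For complete domains in $\C^2$, this is the criterion of \cite{SSU}.

\section{Two examples}

Both examples are obtained by flattening a small part of an ellipsoid. Let $\rho_0(x)=\sum_ja_j(e^{x_j}-1)$ with all $a_j>0$, and let $\epsilon>0$. Let $U\subset[-\infty,\infty)^n$ be an open set not containing $(-\infty,\dots,-\infty)$. Let $\rho_1:U\to\R$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The function $\rho_1\circ\Log$ is $C^\infty$.
\item[(b)] On each stratum, $\rho_1$ has non-negative partial derivatives and a positive semidefinite Hessian.
\item[(c)] We have $\rho_1-\rho_0\le-\epsilon/2$ off a compact subset of $U$.
\end{enumerate}
Choose a smooth convex function $\omega$ on $\R$ with $\omega(t)=0$ for $t\le-\epsilon/2$, with $\omega(t)=t$ for $t\ge\epsilon/2$, and with $\omega'(t)<1$ for $t<\epsilon/2$. Put $\rho=\rho_0+\omega(\rho_1-\rho_0)$ on $U$, and $\rho=\rho_0$ elsewhere.

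\begin{lmma}\label{glue}
The set $\Omega=\{\rho\circ\Log<0\}$ is a bounded pseudoconvex complete Reinhardt domain with $C^\infty$ boundary, and $K=\{\rho\le0\}$. If $\sigma$ is a non-degenerate segment in the boundary of some $K_I$, then $\sigma\subset U$, and $\rho=\rho_1$ on a neighbourhood in $U$ of each interior point of $\sigma$.
\end{lmma}
\pf The function $\rho\circ\Log$ is smooth and negative at the origin, and $\rho\ge\rho_0$. On each stratum of $U$,
$$d\rho=(1-\omega')d\rho_0+\omega'd\rho_1,\qquad\Hess\rho\ge(1-\omega')\Hess\rho_0+\omega'\Hess\rho_1.$$
So $\rho$ is convex on each stratum and non-decreasing in each variable. Thus $\Omega$ is bounded, complete and logarithmically convex, hence pseudoconvex. The convex function $t\mapsto\rho(x_1+t,\dots,x_n+t)$ is negative near $-\infty$, so its derivative is positive where it vanishes. This gives smoothness of the boundary and the formula for $K$.

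On $\sigma$ we have $\rho=0$, while $\Hess\rho_0$ is positive definite. Hence $\sigma\subset U$ and $\omega'(\rho_1-\rho_0)=1$ on $\sigma$. So $\rho_1=0$ and $\rho_0\le-\epsilon/2$ on $\sigma$. By strict convexity, $\rho_0<-\epsilon/2$ at the interior points of $\sigma$. Near such a point $\rho_1-\rho_0>\epsilon/2$, that is, $\rho=\rho_1$. \eop

\begin{thm}\label{four}
There is a bounded pseudoconvex complete Reinhardt domain $\Omega\subset\C^4$ with $C^\infty$ boundary and closed leaves such that every irrational rotation algebra is Morita equivalent to a subquotient of $\T(\Omega)$.
\end{thm}
\pf Put $f_j=e_j-e_{j+1}$. Define linear coordinates $(w_1,w_2,s,\ell)$ on $\R^4$ by
$$x=w_1f_1+w_2f_2+sf_3+\tfrac{\ell}{4}(1,1,1,1),$$
so that $\ell=\sum x_j$. Let
$$\varphi(w)=\frac{w_1^2}{1+w_2},\qquad g(w,s)=s^2+s^6\varphi(w)+s^8|w|^2.$$
Near $0$ the function $\varphi$ is convex and non-negative. In the Hessian of $g$, evaluated on $(\dot w,\dot s)$, the coefficient of $\dot s^2$ is at least $2$. The mixed terms are $O(|s|^5|\dot w||\dot s|)$, so they are bounded by $\dot s^2+s^8|\dot w|^2$ for small $s$. Therefore, near $0$,
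\begin{equation}\label{hess}
\Hess g\,(\dot w,\dot s)\ge\dot s^2+s^6\Hess\varphi\,(\dot w)+s^8|\dot w|^2.
\end{equation}
Let $\rho_0=\sum(e^{x_j}-1)$, $\rho_1=\ell+\epsilon+cg$ and $U=\{|x|<\delta\}$. Choose $c,\delta>0$ so small that (\ref{hess}) holds on $U$, the partial derivatives of $\rho_1$ are positive on $U$, and $\rho_0-\ell-cg\ge|x|^2/4$ on $U$. Then (a), (b) and (c) hold for small $\epsilon$, and Lemma \ref{glue} gives a domain $\Omega$.

We check that $\Omega$ has closed leaves. Only the stratum $\overline C$ meets $U$, so the proper faces of the other strata are points. Let $x$ be an interior point of a segment $\sigma\subset\partial C$. Near $x$, the boundary is the graph $\ell=-\epsilon-cg(w,s)$. By (\ref{hess}), $s=0$ on $\sigma$, and so $\ell=-\epsilon$ on $\sigma$. Thus $\sigma$ is parallel to the rational plane $W=\R f_1+\R f_2$, and a neighbourhood of $x$ in $x+W$ lies in $\partial C$. Hence every proper face of positive dimension has direction $W$.

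We now produce irrational limit caps. At the point $x^0$ with $w=0$, $s=0$, $\ell=-\epsilon$, we have $\rho_1=0$ and $\rho_0=4(e^{-\epsilon/4}-1)<-\epsilon/2$. So $\rho=\rho_1$ on an open ball $N\subset U$ around $x^0$. Fix an irrational $\theta$ so small that the point $y^0$ with $w=w^0:=(\theta,0)$, $s=0$, $\ell=-\epsilon$ lies in $N$. For small $t>0$, put $q_t=(w^0,t)$. Writing $q=(w,s)$, define
\begin{align*}
\Delta_t(q)&=g(q)-g(q_t)-dg(q_t)(q-q_t),\\
\Phi_t(x)&=-(\ell+\epsilon)/c-g(q_t)-dg(q_t)(q-q_t).
\end{align*}
The function $\Phi_t$ is affine, and $\Phi_t=\Delta_t-\rho_1/c$ on $N$. Its zero set is the tangent plane to $\partial C$ at the point over $q_t$, so $\min_{\overline C}\Phi_t=0$. Let $\xi_t$ be the gradient of $-t^{-8}\Phi_t$. It has positive entries, so it lies in $\Theta$, and
$$A_{\xi_t}=\{x\in\overline C:\Phi_t(x)\le t^8\}.$$
As $t\to0$, the coefficients of $\Phi_t$ converge to those of $-(\ell+\epsilon)/c$. So these caps stay bounded. Let $A$ be their limit along some sequence $t\to0$. Then $\ell=-\epsilon$ on $A$.

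The function $\varphi$ is affine on the line $w=w^0+r(\theta,1)$. At the point of $\partial C$ over $(w^0+r(\theta,1),t)$, we therefore have $\Phi_t=t^8r^2(1+\theta^2)$. Hence $A$ contains a segment through $y^0$ parallel to $\theta f_1+f_2$.

Conversely, let $x\in A_{\xi_t}\cap N$, so that $\Delta_t(q)\le t^8$. Taylor's formula and (\ref{hess}) give $(s-t)^2\le2t^8$. So the $s$-coordinate is at least $t/2$ on the segment from $q_t$ to $q$. A second application of Taylor's formula and (\ref{hess}) gives
$$t^8\ge(t/2)^6\big(\varphi(w)-\varphi(w^0)-d\varphi(w^0)(w-w^0)\big)=(t/2)^6\,\frac{(w_1-\theta(1+w_2))^2}{1+w_2}.$$
Letting $t\to0$, we find that $s=0$ and $w_1=\theta(1+w_2)$ on $A\cap N$. Since $A$ is convex, $V(A)=\R(\theta f_1+f_2)$.

By Lemma \ref{real} and Theorem \ref{main}, $\mathfrak A(V(A))$ is Morita equivalent to a subquotient of $\T(\Omega)$. The map $\beta\mapsto\ip{\beta}{\theta f_1+f_2}$ sends $\Z^4$ onto $\Z+\theta\Z$. Hence $\mathfrak A(V(A))\cong C_0(\R)\rtimes(\Z+\theta\Z)$, which is Morita equivalent to the rotation algebra of angle $\theta$. The Morita equivalence class of this algebra depends only on the $GL_2(\Z)$-orbit of $\theta$ \cite{Rie}. The orbit of any irrational $\theta'$ contains the arbitrarily small numbers $1/(\theta'+m)$, $m\in\mathbb N$, and the theorem follows. \eop

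\begin{thm}\label{three}
There is a bounded pseudoconvex complete Reinhardt domain $\Omega\subset\C^3$ with $C^\infty$ boundary which does not have closed leaves, and for which $\T(\Omega)/\mathcal K(A^2(\Omega))$ is commutative. In particular, $\T(\Omega)$ is of type I.
\end{thm}
\pf Fix an irrational $a>0$. Put $y=(x_1,x_2)$, $\ell=ax_1+x_2$ and $v=x_1-ax_2$. Let
$$G(v,x_3)=\exp(-(1-v^2)x_3^2),\qquad G(v,-\infty)=0.$$
For $|v|<1/2$, this is a smooth function of $v$ and $z_3$. With $b=1-v^2$, a computation gives
\begin{align*}
G^{-1}\,\partial^2G/\partial x_3^2&=4b^2x_3^2-2b,\\
G^{-2}\det\Hess G&=(8b^2+24bv^2)x_3^4-(4b+16v^2)x_3^2.
\end{align*}
So $\Hess G$ is positive definite for $|v|<1/2$ and $-\infty<x_3<-4$. Let
$$\rho_0=a(e^{x_1}-1)+(e^{x_2}-1)+e^{x_3}.$$
This differs by a constant from the form used above, which does not affect Lemma \ref{glue} because $\rho_0$ is still negative at $(-\infty,-\infty,-\infty)$. Let $\rho_1=\ell+\epsilon+G$ and $U=\{|y|<\delta,\ -\infty\le x_3<-1/\delta\}$. For small $\delta$, conditions (a) and (b) hold, and $\rho_0-\ell-G\ge c|y|^2+e^{x_3}/2$ on $U$ for some $c>0$. So (c) holds for small $\epsilon$, and we obtain a domain $\Omega$.

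At the point with $x_1=x_2=-\epsilon/(a+1)$ and $x_3=-\infty$, we have $\rho_1=0$ and $\rho_0<-\epsilon/2$. Hence the boundary of $K_{\{1,2\}}$ contains a segment of the line $\ell=-\epsilon$. Its direction is irrational, so $\Omega$ does not have closed leaves.

We claim that every limit cap $(I,A)$ is a point or has direction $\R^3$. Since $G$ is strictly convex, Lemma \ref{glue} shows that there is no segment in the boundary of $K_I$ for $I\ne\{1,2\}$. By Lemma \ref{position}, it remains to exclude the case where $I=\{1,2\}$ and $A$ is a non-degenerate segment in the boundary of $K_I$.

Suppose that $A_{\xi_k}$ converges to such an $(I,A)$, with $\xi_k\in S$. Take distinct interior points $y',y''$ of $A$. By Lemma \ref{glue}, $\rho=\rho_1$ near $(y,-\infty)$ for every $y\in[y',y'']$. In particular $\ell=-\epsilon$ on $A$, and $v(y')\ne v(y'')$. Choose $x_k',x_k''\in A_{\xi_k}$ whose projections converge to $y',y''$. Their third coordinates tend to $-\infty$, because $G>0$ and monotonicity give $\rho(y',t)>0$ and $\rho(y'',t)>0$ for all finite $t$. Let $x_k$ be the midpoint of $x_k'$ and $x_k''$.

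Write $G=\exp(-R^2)$, where $R=|x_3|(1-v^2)^{1/2}$, and let $R_k=\min(R(x_k'),R(x_k''))$. Then $R_k\to\infty$. The function $(1-v^2)^{-1/2}$ is strictly convex and $v(y')\ne v(y'')$. So there is $\eta>0$ with $R(x_k)\ge(1+\eta)R_k$ for large $k$. Hence, for large $k$,
$$R(x_k+2e_3)\ge(1+\eta)R_k-2\ge R_k+1,$$
and so
$$G(x_k+2e_3)\le e^{-1}e^{-R_k^2}\le\tfrac12\big(G(x_k')+G(x_k'')\big).$$
Therefore $\rho_1(x_k+2e_3)\le\frac12(\rho_1(x_k')+\rho_1(x_k''))\le0$, and $x_k+2e_3\in\overline C$. But $x_k\in A_{\xi_k}$, and $\xi_{k,3}\ge1$ by completeness. So $\ip{\xi_k}{x_k+2e_3}$ exceeds the maximum of $\ip{\xi_k}{\cdot}$ on $\overline C$. This contradiction proves the claim.

By Lemma \ref{capmeasure}, every $\mu\in X$ with $d(\mu)<3$ is a point mass. The partial action fixes point masses wherever it is defined. Thus $\T(\Omega)/J_3$ is the $C^*$-algebra of a bundle of abelian groups, and it is commutative. \eop

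\begin{crlre}
For bounded pseudoconvex Reinhardt domains in $\C^n$, the implication ``closed leaves $\Rightarrow$ type I'' holds if and only if $n\le3$. The implication ``type I $\Rightarrow$ closed leaves'' holds if and only if $n\le2$.
\end{crlre}
\pf Theorem \ref{low} gives the positive assertions, and Theorems \ref{four} and \ref{three} give counterexamples in dimensions $4$ and $3$. For higher dimensions, take products with copies of the unit disc $\mathbb D$. The algebra $\T(\Omega\times\mathbb D)=\T(\Omega)\otimes\T(\mathbb D)$ is of type I if and only if $\T(\Omega)$ is. Since the faces of a product are products of faces, $\Omega\times\mathbb D$ has closed leaves if and only if $\Omega$ has. \eop

\end{document}
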